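\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmone}{Theorem (Rank One)}
\newtheorem*{conjhs}{Conjecture (Hodge Symmetry)}
\newtheorem*{quest}{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpb}{\bar{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\len}{\operatorname{len}}

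\begin{document}

\title{Failure of Hodge Symmetry for Hodge--Tate Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fontaine--Mazur conjecture imposes strong symmetries on the weights of an irreducible, finitely ramified, de Rham $p$-adic representation of the Galois group of a number field $F$. For characters these symmetries already follow from the Hodge--Tate property. We prove, provided $\zeta_p\notin F$, that in every dimension $n\geq 2$ the only constraint on the regular weights of an irreducible, finitely ramified, Hodge--Tate representation is the one coming from its determinant. More generally, semisimple Sen operators and complex conjugations can be prescribed exactly whenever an explicit dimension count permits.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $F$ be a number field with $r_1$ real and $r_2$ complex places, let $G_F$ be its absolute Galois group, and let $p$ be a prime. Let $\rho:G_F\rightarrow GL_n(\Qpb)$ be a continuous representation which is finitely ramified, i.e.\ unramified outside a finite set of places. Two kinds of local invariants of $\rho$ play the role of a Hodge structure.

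Above $p$, Sen (\cite{Sen1}) attaches to each embedding $\tau:F\rightarrow\Qpb$ a conjugacy class of $n\times n$ matrices $\Theta_\tau(\rho)$. Its eigenvalues form a multiset $k_\tau(\rho)$, the $\tau$-weights of $\rho$. We normalise them so that the cyclotomic character $\epsilon$ has weight $1$. The representation is Hodge--Tate exactly when every $\Theta_\tau(\rho)$ is semisimple with integer eigenvalues. At a real place $v$, the image of complex conjugation has a signature $(a_v,b_v)$, given by the multiplicities of its eigenvalues $1$ and $-1$.

Let $F_{cm}$ be the largest subfield of $F$ which is totally real or CM, and let $c$ be its complex conjugation. When $n=1$ the weights are constrained by the units of $F$, and work of Tate, Serre and Weil (see \cite{Ser}) gives:

\begin{thmone}
If $\chi$ is a Hodge--Tate character of $G_F$, then $k_\tau(\chi)$ depends only on $\tau|_{F_{cm}}$, and $k_\tau(\chi)+k_{\tau c}(\chi)$ is independent of $\tau$.
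\end{thmone}

In higher rank the conjectures of Fontaine--Mazur (\cite{FM}) and Langlands predict the same behaviour for de Rham representations. This is Conjecture 3.2.5 of Patrikis \cite{Pat}:

\begin{conjhs}
If $\rho$ is irreducible, finitely ramified and de Rham, then $k_\tau(\rho)$ depends only on $\tau|_{F_{cm}}$, and there is an integer $w$ with $k_{\tau c}(\rho)=w-k_\tau(\rho)$ for all $\tau$.
\end{conjhs}

Calegari has proved this for two dimensional ordinary representations over imaginary quadratic fields, under residual hypotheses (\cite{Cal}, Theorem 1.4). Under similar hypotheses he has shown that a two dimensional ordinary representation with distinct weights over a totally real field is odd at every real place (\cite{Cal}, Theorem 1.2). Both proofs go through potential automorphy. As he explains in \S5 of that paper, they do not rule out three dimensional representations of $G_\Q$ whose weights are not in arithmetic progression. The rank one theorem, by contrast, assumes only the Hodge--Tate property, and one might hope for a reciprocity law of the same kind in every rank. This raises the following question.

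\begin{quest}
Which weights and signatures occur for irreducible, finitely ramified, Hodge--Tate representations of $G_F$? In particular, do the weights satisfy Hodge symmetry?
\end{quest}

The familiar examples which are Hodge--Tate but not de Rham, such as those on the eigencurve (\cite{Kis1}), do not decide the matter, because they are self-dual up to twist.

By a \textit{weight} we shall mean a family $(k_\tau)_\tau$ of multisets of $n$ elements of $\Qpb$. It is \textit{integral} if all these elements are integers, and \textit{regular} if no $k_\tau$ has a repeated element. It is \textit{admissible} if there is a continuous character of $G_F$ whose $\tau$-weight is the sum of the elements of $k_\tau$ for every $\tau$. This holds, for instance, when that sum is independent of $\tau$. The weight of any representation is admissible, as one sees by taking the determinant. We show that there is no other constraint.

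\begin{thma}
Suppose that $n\geq 2$ and $\zeta_p\notin F$.
\begin{enumerate}
\item A weight is the weight of an irreducible, finitely ramified representation of $G_F$ if and only if it is admissible.
\item A regular integral weight is the weight of an irreducible, finitely ramified, Hodge--Tate representation of $G_F$ if and only if it is admissible.
\item If $n\geq[F:\Q]$ and $v_0$ is a place above $p$, then the representation in $(2)$ can be taken to be de Rham at every place above $p$ other than $v_0$.
\end{enumerate}
In $(1)$ and $(2)$ one may prescribe any signatures with $a_vb_v\neq0$.
\end{thma}

Repeated weights and scalar complex conjugations are governed by a dimension count. Fix a weight $(k_\tau)$ and signatures $(a_v,b_v)$. Fix also a set $\Sigma$ of places above $p$, possibly empty, such that $k_\tau$ consists of integers whenever $\tau$ induces a place in $\Sigma$. If $m_{\tau,1},m_{\tau,2},\ldots$ are the multiplicities in $k_\tau$, put
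$$e_\tau=\begin{cases}\frac12\left(n^2-\sum_i m_{\tau,i}^2\right)&\text{if $\tau$ induces a place in $\Sigma$,}\\[2pt] n^2-\sum_i m_{\tau,i}^2&\text{otherwise.}\end{cases}$$
The condition we need is
\begin{equation*}
\sum_\tau e_\tau+\sum_{v\text{ real}}2a_vb_v\ \geq\ (r_1+r_2)(n^2-1).\tag{$\star$}
\end{equation*}

\begin{thmb}
Suppose that $n\geq2$, that $\zeta_p\notin F$, that $(k_\tau)$ is admissible and that $(\star)$ holds. Then there is a finite extension $E/\Q_p$, with ring of integers $\cO$, and a finitely ramified $\rho:G_F\rightarrow GL_n(\cO)$ such that
\begin{enumerate}
\item the image of $\rho$ contains an open subgroup of $SL_n(\cO)$;
\item $\Theta_\tau(\rho)$ is semisimple with eigenvalues $k_\tau$ for every $\tau$;
\item $\rho$ has signature $(a_v,b_v)$ at every real place $v$;
\item $\rho$ is potentially crystalline at every place in $\Sigma$.
\end{enumerate}
\end{thmb}

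Thus Hodge symmetry becomes false if the de Rham condition is weakened to the Hodge--Tate condition, even at a single place. Explicit examples, including ones for which oddness fails, are given in \S5.

These results have three limitations. The hypothesis $\zeta_p\notin F$ excludes $p=2$, and also finitely many odd primes when $F$ is totally imaginary. We have no control over the set of ramified primes. Finally, we make no claim when $(\star)$ fails. It is not a necessary condition: an elliptic curve over an imaginary quadratic field violates it when $\Sigma$ contains every place above $p$.

The proof views a global representation as a collection of local ones subject to a known number of relations. At each place above $p$ the required behaviour cuts out an analytic subset of the local lifting space. Condition $(\star)$ says that these subsets have enough parameters to absorb the relations. The difficulty is that the relations may be degenerate. We make them independent by raising the level. At a prime $q$ where two Frobenius eigenvalues have ratio $Nq$, the unramified locus is crossed by a smooth special locus of the same dimension. Passing from the first locus to the second changes the relations without changing their number.

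This use of auxiliary primes is due to Ramakrishna (\cite{Ram}), and our lifting argument adapts several later developments of it. The use of primes in pairs is the doubling method of Khare, Larsen and Ramakrishna (\cite{KLR}). Auxiliary primes at which the residual representation is trivial were introduced by Hamblen and Ramakrishna (\cite{HR}). Working modulo a high power of the uniformiser, with local conditions that are smooth only in characteristic zero, is the relative method of Fakhruddin, Khare and Patrikis (\cite{FKP1}, \cite{FKP2}). We use that method in the form given to it by Luo (\cite{Luo}, \S1.2 and \S2.4).

The lifting theorems in these papers do not answer the question above. Those which produce finitely ramified de Rham lifts over number fields assume oddness, so that their weights are symmetric. Those which drop oddness either allow infinite ramification or do not prescribe the weights.

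\subsection*{Arrangement of the Paper}
Section 2 defines the local conditions with which we work and records their integral structure. In \S3 we construct such conditions, first away from $p$ and then at $p$. Section 4 proves that local conditions of non-negative expected dimension are met by a finitely ramified global representation. Theorems A and B are deduced in \S5.

\section{Lifts of Representations of Profinite Groups}

Let $E/\Q_p$ be a finite extension with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$. We write $\cO_r=\cO/\varpi^r$ and $\fg=\fsl_n(\cO)$, and we let $\Gamma_r$ be the kernel of $SL_n(\cO)\rightarrow SL_n(\cO_r)$. The matrix units are denoted $E_{ij}$. Throughout, $n\geq2$.

Let $G$ be a profinite group such that $\Hom(G',\Fp)$ is finite for every open subgroup $G'$. Fix a continuous $\bar\rho:G\rightarrow GL_n(\F)$ and a continuous character $\psi:G\rightarrow\cO^\times$ lifting $\det\bar\rho$. A \textit{lift} is a continuous homomorphism $G\rightarrow GL_n(\cO)$ with reduction $\bar\rho$ and determinant $\psi$. Lifts modulo $\varpi^r$ are defined in the same way. We use these two terms for $G_F$ as well.

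All lifts of $\bar\rho$ factor through one topologically finitely generated quotient of $G$. After choosing generators $g_1,\ldots,g_s$ of this quotient, we may regard lifts as points of $M_n(\cO)^s$. They are the $E$-points of a closed subspace $\fX$ of an open polydisc, namely the rigid generic fibre of the universal lifting ring.

The completed local ring of $\fX$ at a lift $y$ is the universal lifting ring of $y$ with determinant $\psi$ (\cite{Kis3}, \S2.3). This has two standard consequences. First, the tangent space at $y$ is $Z^1(G,\fsl_n(E))$, where $G$ acts by conjugation through $y$. A cocycle $z$ corresponds to the vector $(z(g_i)y(g_i))_i$. Second,
\begin{equation}\label{eq:dim}
\dim_y\fX\ \geq\ \dim Z^1(G,\fsl_n(E))-\dim H^2(G,\fsl_n(E)).
\end{equation}

\begin{defin}
A \textit{local condition} of dimension $d$ is a non-empty, compact, $E$-analytic submanifold $Y\subset M_n(E)^s$ of pure dimension $d$ which consists of lifts and is stable under conjugation by $\Gamma_1$. For $y\in Y$ we let $Z_y$ be the $\cO$-module of $\fg$-valued cocycles tangent to $Y$ at $y$.
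\end{defin}

The module $Z_y$ is free of rank $d$ and saturated in $Z^1(G,\fg)$. Hence $Z_y/\varpi^r$ is a free $\cO_r$-submodule of $Z^1(G,\fg/\varpi^r)$. It contains all coboundaries, because $Y$ is stable under $\Gamma_1$.

The following lemma is a form of the local estimates in \cite{FKP1}.

\begin{lem}\label{lem:taylor}
Let $Y$ be a local condition. There is a constant $c\geq0$ such that the following hold for all $y\in Y$, $r\geq1$ and $m\geq r+c$.
\begin{enumerate}
\item For every $z\in Z_y$ there is $y'\in Y$ with $y'\equiv(1+\varpi^mz)y \pmod{\varpi^{m+r}}$.
\item If $y'\in Y$ and $y'\equiv y\pmod{\varpi^m}$, then $Z_{y'}/\varpi^r=Z_y/\varpi^r$.
\end{enumerate}
A single $c$ serves for all local conditions which are fibres of a given analytic submersion defined on a compact submanifold of $M_n(\cO)^s$.
\end{lem}

\begin{proof}
Both assertions can be checked on the generators $g_i$. Identify $M_n(\cO)^s$ with $\cO^D$, so that $Z_y$ corresponds to $T_yY\cap\cO^D$. Fix $y_0\in Y$. After a translation and a change of basis in $GL_D(\cO)$ we have $y_0=0$ and $T_{y_0}Y=E^d\times0$.

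For large $e$, the set $Y\cap\varpi^e\cO^D$ is the graph of a power series $f$ which converges on $\varpi^e\cO^d$ and whose derivative $df_u$ is integral at every point $u$. So if $y=(u,f(u))$, then $T_yY\cap\cO^D$ is the graph of $df_u$ on $\cO^d$. By Taylor's formula there is $c\geq e$ such that
$$f(u+x)\equiv f(u)+df_u(x)\pmod{\varpi^{2m-c}},\qquad df_{u+x}\equiv df_u\pmod{\varpi^{m-c}}$$
whenever $m\geq c$ and $x\in\varpi^m\cO^d$. This gives $(1)$ and $(2)$ near $y_0$, and compactness gives them everywhere.

The fibres of a submersion are locally the graphs of $u\mapsto f(u,\lambda)$ for a single convergent power series $f$, where $\lambda$ is the point of the base. The same estimates then hold uniformly in $\lambda$, and we conclude by compactness of the total space.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $\fY\subset\fX$ be a closed analytic subset whose $\Qpb$-points are stable under conjugation by matrices congruent to $1$. Suppose that $\fY$ has dimension at least $d$ at some point. Then, over every sufficiently large finite extension of $E$, the set $\fY$ contains a local condition of dimension at least $d$.
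\end{lem}

\begin{proof}
Give $\fY$ its reduced structure. It has a smooth point $y$ at which its dimension is some $d'\geq d$. Enlarge $E$ so that $y$ is rational. The smooth $E$-points of local dimension $d'$ form a $\Gamma_1$-stable submanifold of $M_n(E)^s$. Take the $\Gamma_1$-orbit of a compact open neighbourhood of $y$ in this manifold.
\end{proof}

\section{Local Conditions}

We now take $G$ to be the decomposition group $G_v$ at a finite place $v$ of $F$, and we assume that $p$ is odd. By \eqref{eq:dim} and the local Euler characteristic formula, the dimension of $\fX$ at any point is at least $n^2-1$ if $v\nmid p$. It is at least $(n^2-1)(1+[F_v:\Q_p])$ if $v\mid p$.

\subsection{Local Conditions away from $p$}

Lemma \ref{lem:smooth}, applied to $\fX$ itself, gives:

\begin{prop}\label{prop:away}
Suppose that $v\nmid p$ and that $\bar\rho$ has a lift. Then for sufficiently large $E$ there is a local condition of dimension at least $n^2-1$.
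\end{prop}

At auxiliary primes we need explicit conditions. Fix a diagonal matrix $t^0\equiv1\pmod\varpi$ with distinct entries $t_1^0,\ldots,t_n^0$, and fix $e$ such that these entries are distinct modulo $\varpi^e$.

Let $q\nmid p$ be a prime of $F$ such that $Nq\equiv1\pmod p$, $\bar\rho|_{G_q}$ is trivial and $\psi$ is unramified at $q$. Choose an arithmetic Frobenius $\sigma_q$ and a generator $\iota_q$ of the pro-$p$ part of tame inertia. The maximal pro-$p$ quotient of $G_q$ has generators $\sigma_q,\iota_q$ and the single relation $\sigma_q\iota_q\sigma_q^{-1}=\iota_q^{Nq}$. Let $Y_q$ be the set of \textit{special} lifts, namely those of the form
\begin{equation}\label{eq:special}
\sigma_q\mapsto gtg^{-1},\qquad\iota_q\mapsto g(1+xE_{12})g^{-1}.
\end{equation}
Here $g\in GL_n(\cO)$, $x\in\varpi\cO$, and $t$ is a diagonal matrix with
\begin{equation}\label{eq:t}
t\equiv t^0\pmod{\varpi^e},\qquad t_1/t_2=Nq,\qquad\det t=\psi(\sigma_q).
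\end{equation}

It is essential that $Y_q$ be smooth at the points with $x=0$, where it meets the unramified locus. For $n=2$ this smoothness is proved in \S2.6 of \cite{Kis3} and Theorem 3 of \cite{Pau}. We also need it to be uniform in $q$.

\begin{prop}\label{prop:special}
\begin{enumerate}
\item If $Y_q$ is non-empty, then it is a local condition of dimension $n^2-1$. The constant in Lemma \ref{lem:taylor} may be chosen independently of $q$.
\item Let $j\geq1$. If $(Nq,\psi(\sigma_q))$ is sufficiently close to $(t^0_1/t^0_2,\det t^0)$, then there is a diagonal $t\equiv t^0\pmod{\varpi^j}$ satisfying \eqref{eq:t}.
\item Let $y\in Y_q$ have $g=1$ and $x=0$. Then $Z_y$ consists of the cocycles with $z(\sigma_q)\in\fg$, $z(\sigma_q)_{11}=z(\sigma_q)_{22}$ and $z(\iota_q)\in\cO E_{12}$. Every such pair of values occurs.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal{Y}$ be the set of pairs of matrices of the form \eqref{eq:special}, with $t$ subject only to $t\equiv t^0\pmod{\varpi^e}$. The matrices $gtg^{-1}$ fill out a compact open subset of $M_n(\cO)$. On this subset the labelled eigenvalues $t_i$ vary analytically, and so does the line spanned by $gE_{12}g^{-1}$. Hence $\mathcal{Y}$ is a compact submanifold of dimension $n^2+1$, and it does not depend on $q$.

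The map $t\mapsto(t_1/t_2,\det t)$ is a submersion on the diagonal torus, which proves $(2)$. It therefore induces a submersion on $\mathcal{Y}$, of which $Y_q$ is a fibre. This proves $(1)$.

For $(3)$ we compute the tangent space over $E$. Varying $g$ gives $z(\sigma_q)=B-tBt^{-1}$ and $z(\iota_q)=0$, and this accounts for all off-diagonal entries of $z(\sigma_q)$. Varying $t$ gives the diagonal matrices of trace zero whose first two entries agree. Varying $x$ gives $z(\sigma_q)=0$ and $z(\iota_q)\in E\cdot E_{12}$. Now take the integral elements.
\end{proof}

\subsection{Local Conditions at $p$}

Let $v\mid p$. In this subsection $\tau$ runs over the embeddings which induce $v$, and $k_\tau$ is a multiset of $n$ elements of $\Qpb$ with multiplicities $m_{\tau,i}$.

\begin{prop}\label{prop:atp}
Suppose that $\bar\rho|_{G_v}$ is trivial and that the $\tau$-weight of $\psi$ is the sum of the elements of $k_\tau$ for each $\tau$. For sufficiently large $E$ there are local conditions of the following kinds.
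\begin{enumerate}
\item One of dimension at least $n^2-1+\sum_\tau(n^2-n)$, all of whose points have weights $k_\tau$.
\item One of dimension at least $n^2-1+\sum_\tau(n^2-\sum_im_{\tau,i}^2)$, at all of whose points $\Theta_\tau$ is semisimple with eigenvalues $k_\tau$.
\item If the $k_\tau$ consist of integers, one of dimension at least $n^2-1+\frac12\sum_\tau(n^2-\sum_im_{\tau,i}^2)$, all of whose points are potentially crystalline with weights $k_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find one lift with the required weights. Given $(w_\tau)$ in $\Qpb$, the formula $u\mapsto\exp(\sum_\tau w_\tau\tau(\log u))$ defines a character of a small open subgroup of $\cO_{F_v}^\times$. Its values are principal units of $\Qpb$, and these form a divisible group. So it extends to a character of $\cO_{F_v}^\times$, and then of $G_v^{ab}\cong\cO_{F_v}^\times\times\widehat{\Z}$, with trivial reduction. Its weights are the $w_\tau$, up to a sign which depends on the normalisation of the reciprocity map. Thus residually trivial characters of $G_v$ can have arbitrary weights.

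Order each $k_\tau$. Choose such characters $\chi_1,\ldots,\chi_{n-1}$ whose weights are the first $n-1$ entries, and put $\chi_n=\psi(\chi_1\cdots\chi_{n-1})^{-1}$. After enlarging $E$ we get a lift $y_0=\bigoplus\chi_i$ with semisimple Sen operators and weights $k_\tau$.

Sen's construction works in families (\cite{Sen2}; \cite{BC}, Proposition 4.1.2). On any reduced affinoid of $\fX$, after enlarging $E$, there are matrices $\Theta_\tau$ of analytic functions whose values at each point represent the Sen operators of that point. Their traces are constant, since the determinant is fixed. It follows that the loci described in $(1)$ and $(2)$ are closed analytic subsets of $\fX$. They contain $y_0$ and are stable under conjugation.

The locus in $(1)$ is defined by $n-1$ equations for each $\tau$. The semisimple conjugacy class with eigenvalues $k_\tau$ is a smooth closed subvariety of the space of matrices of the given trace, of codimension $\sum_im_{\tau,i}^2-1$. So near $y_0$ the locus in $(2)$ is defined by that many equations for each $\tau$. Subtracting these numbers from $(n^2-1)(1+[F_v:\Q_p])$ and applying Lemma \ref{lem:smooth} proves $(1)$ and $(2)$.

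In case $(3)$ the characters $\chi_i$ are Hodge--Tate, hence potentially crystalline. Consider the potentially crystalline representations lifting $\bar\rho$, of arbitrary determinant, with the Hodge type and inertial type of $y_0$. By Kisin (\cite{Kis2}, Corollary 2.7.7 and Theorem 3.3.8) they form a closed subspace of the full lifting space, of pure dimension $n^2+\frac12\sum_\tau(n^2-\sum_im_{\tau,i}^2)$. At each point of this subspace the determinant differs from $\psi$ by a crystalline character of weight zero, which is unramified. Fixing the determinant is therefore a single equation, imposed on a Frobenius element. We conclude by Lemma \ref{lem:smooth}.
\end{proof}

\section{Global Lifts}

Let $K/F$ be a finite Galois extension whose group $\Delta$ has order prime to $p$, and assume that $\zeta_p\notin K$. In particular $p$ is odd. Let $\bar\rho:\Delta\rightarrow GL_n(\F)$ be a representation and let $\psi:G_F\rightarrow\cO^\times$ be a continuous character lifting $\det\bar\rho$. Let $S$ be a finite set of finite places which contains those above $p$ and those at which $K$ or $\psi$ ramifies. For $T\supset S$ we write $G_T$ for the Galois group of the maximal extension of $F$ unramified outside $T$ and $\infty$. For $v\mid\infty$ we put $h_v=\dim_\F\fsl_n(\F)^{G_v}$.

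\begin{thm}\label{thm:lift}
For each $v\in S$ let $Y_v$ be a local condition of dimension $d_v$. Suppose that
$$d:=\sum_{v\in S}\left(d_v-(n^2-1)\right)-\sum_{v\mid\infty}h_v\ \geq\ 0.$$
Then $\bar\rho$ has a finitely ramified lift $\rho$ such that $\rho|_{G_v}\in Y_v$ for all $v\in S$, and whose image contains an open subgroup of $SL_n(\cO)$.
\end{thm}

The proof occupies the whole section. Observe that $d$ is unchanged if we add a place carrying a local condition of dimension $n^2-1$.

\subsection{Auxiliary Primes}

We begin by forcing the image to be large. Let $H$ be the closed commutator subgroup of $\Gamma_1$. It is open in $SL_n(\cO)$ because the Lie algebra $\fsl_n(E)$ is perfect. Its Frattini subgroup is then open as well, so it contains $\Gamma_b$ for some $b\geq1$. We fix such a $b$.

Let $B_1,\ldots,B_l$ generate $\Gamma_1$ topologically. Choose distinct primes $w_1,\ldots,w_l\notin S$ which split completely in $K$ and satisfy $\psi(\mathrm{Frob}_{w_i})\equiv1\pmod{\varpi^b}$. Let $Y_{w_i}$ be the set of unramified lifts whose Frobenius is congruent modulo $\varpi^b$ to a $\Gamma_1$-conjugate of $B_i$. This is a local condition of dimension $n^2-1$. We add the $w_i$ to $S$.

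Next choose an element of $G_{K(\zeta_p)}$ on which $\epsilon$ is non-trivial, and let $\sigma^0$ be its $p^b$-th power. Then $\epsilon(\sigma^0)\neq1$. Moreover $\epsilon$, $\psi$ and every lift modulo $\varpi^j$ send $\sigma^0$ to $1$ modulo $\varpi^b$. Since $p$ is odd, there is a diagonal matrix $t^0\equiv1\pmod{\varpi^b}$ with distinct entries such that
$$t_1^0/t_2^0=\epsilon(\sigma^0),\qquad\det t^0=\psi(\sigma^0).$$
We define special lifts using this $t^0$.

An \textit{auxiliary prime} is a prime $q\notin S$ which splits completely in $K(\zeta_p)$ and for which $Y_q$ is non-empty. It comes with a choice of place of $\bar F$ above it, and of $\sigma_q$ and $\iota_q$. By Proposition \ref{prop:special} we may fix a constant $c$ for which Lemma \ref{lem:taylor} holds at all places of $S$ and at all auxiliary primes.

\begin{defin}
An \textit{approximate solution} of level $j$ consists of a finite set $Q$ of auxiliary primes, a lift $\rho:G_T\rightarrow GL_n(\cO_j)$, where $T=S\cup Q$, and points $y_v\in Y_v$ reducing to $\rho|_{G_v}$ for all $v\in T$.
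\end{defin}

\begin{lem}\label{lem:large}
Let $\rho$ be a lift of $\bar\rho$ modulo $\varpi^j$. If $j>b$, assume that each $\rho|_{G_{w_i}}$ is congruent modulo $\varpi^b$ to a point of $Y_{w_i}$.
\begin{enumerate}
\item The image under $\rho$ of the closed commutator subgroup of $G_K$ contains the image of $\Gamma_b$ in $GL_n(\cO_j)$.
\item For every $g\in GL_n(\cO)$ there is $\sigma\in G_{K(\zeta_p)}$ with $\rho(\sigma)=gt^0g^{-1}$, $\epsilon(\sigma)=\epsilon(\sigma^0)$ and $\psi(\sigma)=\psi(\sigma^0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion $(1)$ is empty if $j\leq b$, so let $j>b$. A generating set of a finite $p$-group still generates after each member is replaced by a conjugate. So the group generated by the $\rho(\mathrm{Frob}_{w_i})$ reduces modulo $\varpi^b$ to $\Gamma_1/\Gamma_b$. Its commutator subgroup lies in $SL_n(\cO_j)$ and reduces to $H/\Gamma_b$. It is therefore contained in $H/\Gamma_j$, and it equals $H/\Gamma_j$ because $\Gamma_b$ lies in the Frattini subgroup of $H$.

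For $(2)$, note that $gt^0g^{-1}\rho(\sigma^0)^{-1}$ lies in the image of $\Gamma_b$. Write it as $\rho(\gamma)$ with $\gamma$ as in $(1)$, and take $\sigma=\gamma\sigma^0$.
\end{proof}

\subsection{Approximate Solutions}

Let $K(p)$ be the maximal pro-$p$ extension of $K$. The next lemma is the doubling method of \cite{KLR}, applied to characters.

\begin{lem}\label{lem:double}
Let $T\supset S$ be a finite set of finite places. For each place $w$ of $K$ above $T$ let $\chi_w:G_{K_w}\rightarrow\Fp$ be a character. Let $\Omega\subset\Gal(K(p)/K)$ be a non-empty open set. Then there are distinct primes $q,q'\notin T$ which split completely in $K(\zeta_p)$, places $\fq,\fq'$ of $\bar F$ above them having Frobenius elements in $\Omega$, and a character $\chi:G_K\rightarrow\Fp$ such that
\begin{enumerate}
\item $\chi$ restricts to $\chi_w$ at each $w$ above $T$;
\item outside $T$, $\chi$ is ramified exactly at the two primes of $K$ below $\fq$ and $\fq'$;
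\item $\chi$ is trivial on the decomposition group at every other prime of $K$ above $q$ or $q'$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $T$, taking $\chi_w=0$ at the new places, so that the ring $\cO_{K,T}$ of $T$-integers of $K$ is principal. The id\`ele class group of $K$ is then
$$\Big(\prod_{w\mid T\infty}K_w^\times\times\prod_{w\nmid T\infty}\cO_{K_w}^\times\Big)\Big/\cO_{K,T}^\times.$$
We identify Galois characters with id\`ele class characters, matching uniformisers with arithmetic Frobenius elements. For $a\in K^\times$ put $\lambda(a)=\sum_{w\mid T}\chi_w(a)$. Define $\kappa_a:G_{K(\zeta_p)}\rightarrow\Fp$ by $\sigma(a^{1/p})=\zeta_p^{\kappa_a(\sigma)}a^{1/p}$.

Let $\Omega_1$ be the open set of those $\sigma\in G_{K(\zeta_p)}$ which map into $\Omega$ and satisfy $\kappa_a(\sigma)=-\lambda(a)$ for all $a\in\cO_{K,T}^\times$. We claim that it is non-empty. Since $[K(\zeta_p):K]$ is prime to $p$, the group $G_{K(\zeta_p)}$ surjects onto $\Gal(K(p)/K)$. For the same reason $\zeta_p\notin K(p)$. By inflation-restriction, an element of $K^\times$ which becomes a $p$-th power in $K(p)(\zeta_p)$ is therefore already a $p$-th power in $K$. The claim now follows from Kummer theory over $K(p)(\zeta_p)$.

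Let $\fq$ be a place of $\bar F$, not above $T$, with a Frobenius element $\sigma_\fq\in\Omega_1$. The prime $q$ of $F$ below it splits completely in $K(\zeta_p)$. We also write $\fq$ for the prime of $K$ below it. The $p$-th power residue symbol at $\fq$ is a non-trivial character $\cO_{K_\fq}^\times\rightarrow\Fp$. Its value on an element $a\in K^\times$ prime to $\fq$ is $\kappa_a(\sigma_\fq)$. By the definition of $\Omega_1$, there is thus a unique character $\chi^\fq$ which restricts to the $\chi_w$, is given by this symbol on $\cO_{K_\fq}^\times$, and is unramified elsewhere. Put
$$s(\fq)=\big(\chi^\fq(\mathrm{Frob}_{\delta\fq})\big)_{\delta\in\Delta\setminus\{1\}}.$$

The vector $s(\fq)$ takes finitely many values. Hence there is a value $s=(s_\delta)$ and a non-empty open $\Omega_2\subset\Omega_1$ with the following property: every non-empty open subset of $\Omega_2$ contains elements $\sigma_\fq$ with $s(\fq)=s$ for infinitely many $q$. Otherwise, by shrinking $\Omega_1$ once for each value, we would obtain a non-empty open set containing Frobenius elements of only finitely many primes, contrary to Chebotarev's theorem. We may take $\Omega_2$ to be a coset of a subgroup $U\subset G_{K(\zeta_p)}$ which is open and normal in $G_F$. Choose $\fq$ with $\sigma_\fq\in\Omega_2$ and $s(\fq)=s$, in such a way that $U$ contains all inertia groups above $q$.

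For $\delta\neq1$ choose a lift $\tilde\delta\in G_F$ and put $\chi_\delta(\sigma)=\chi^\fq(\tilde\delta\sigma\tilde\delta^{-1})$. Let $\pi_\delta$ generate the ideal $\delta\fq$ of $\cO_{K,T}$. Among the primes of $K$ above $q$, the character $\chi_\delta$ ramifies only at $\delta^{-1}\fq$, and $\kappa_{\pi_\delta}$ ramifies only above $\delta\fq$. So the homomorphism
$$\big((\chi_\delta),(\kappa_{\pi_\delta})\big):U\longrightarrow\Fp^{\Delta\setminus\{1\}}\times\Fp^{\Delta\setminus\{1\}}$$
surjects onto each of the two factors. Its image is stable under conjugation by $G_K$. This group acts trivially on the first factor, and on the second by the mod $p$ cyclotomic character, which is non-trivial. The homomorphism is therefore surjective.

It follows that we can choose $\fq'$, above a prime $q'\neq q$, with $\sigma_{\fq'}\in\Omega_2$, $s(\fq')=s$ and
$$\chi_\delta(\sigma_{\fq'})=-s_\delta,\qquad\kappa_{\pi_\delta}(\sigma_{\fq'})=s_\delta-\lambda(\pi_\delta)\qquad(\delta\neq1).$$
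The first equation says that $\chi^\fq(\mathrm{Frob}_{\delta\fq'})=-s_\delta$. Since $\chi^{\fq'}$ vanishes on the principal id\`ele $\pi_\delta$, we have
$$\lambda(\pi_\delta)+\chi^{\fq'}(\mathrm{Frob}_{\delta\fq})+\kappa_{\pi_\delta}(\sigma_{\fq'})=0.$$
So the second equation says that $\chi^{\fq'}(\mathrm{Frob}_{\delta\fq})=-s_\delta$. The character $\chi=\frac12(\chi^\fq+\chi^{\fq'})$ has all the required properties.
\end{proof}

\begin{prop}\label{prop:approx}
Approximate solutions of every level exist.
\end{prop}

\begin{proof}
In level $1$ we take $\bar\rho$ itself. Suppose that we have an approximate solution $\rho$ of level $j$, with set of places $T$ and local points $y_v$. Put $M=\fsl_n(\F)$.

The obstruction to lifting $\rho$ modulo $\varpi^{j+1}$ lies in $H^2(G_F,M)$. It vanishes locally everywhere: at $T$ because of the $y_v$, at the other finite places because $\rho$ is unramified there, and at infinity because $p$ is odd. Restriction to $K(\zeta_p)$ is injective on $H^2$, and over that field $M$ is a sum of copies of $\mu_p$. So the obstruction vanishes, by the Hasse principle for the Brauer group.

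Let $\rho'$ be a lift of $\rho$ modulo $\varpi^{j+1}$. It is unramified outside some finite set $T'\supset T$. For $v\in T'\setminus T$ choose an unramified lift $y_v$ of $\rho|_{G_v}$. For every $v\in T'$ we then have $y_v\equiv(1+\varpi^jz_v)\rho'\pmod{\varpi^{j+1}}$ with $z_v\in Z^1(G_v,M)$.

The nilpotent matrices of rank one span $M$ over $\Fp$. So $M$ has an $\Fp$-basis consisting of reductions of matrices $X=gE_{12}g^{-1}$ with $g\in GL_n(\cO)$. As $|\Delta|$ is prime to $p$, corestriction $\bigoplus_{w\mid v}\Hom(G_{K_w},M)\rightarrow H^1(G_v,M)$ is surjective. Hence there are characters $\chi_{X,w}$ such that, for each $v\in T'$, the class of $z_v$ is the corestriction of $(\sum_X\chi_{X,w}X)_{w\mid v}$.

We now modify $\rho'$ once for each $X$. At every stage $\rho'$ lifts $\rho$, so Lemma \ref{lem:large} applies to it. Let $\sigma$ be the element given by part $(2)$ of that lemma for the matrix $g$ attached to $X$. The restrictions to $G_K$ of $\rho'$, of $\psi$ and of the pro-$p$ part of $\epsilon$ all factor through $\Gal(K(p)/K)$. Apply Lemma \ref{lem:double} with $\Omega$ a small neighbourhood of the image of $\sigma$. Prescribe $\chi_{X,w}$ above $T'$, and prescribe the zero character above the primes added for earlier basis elements. Let $\chi$ be the resulting character, let $h\in Z^1(G_F,M)$ represent the corestriction of $\chi X$, and replace $\rho'$ by $(1+\varpi^jh)\rho'$.

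Consider one of the two new primes, say $q$, with its place $\fq$. It splits completely in $K$, so part $(3)$ of Lemma \ref{lem:double} gives $h|_{G_q}=\chi|_{G_q}X$. Since $\chi$ is ramified at $\fq$, we may choose $\sigma_q$ with $\chi(\sigma_q)=0$. The new representation sends $\sigma_q$ to $gt^0g^{-1}$ and $\iota_q$ to $g(1+\varpi^j\chi(\iota_q)E_{12})g^{-1}$. If $\Omega$ is small enough, Proposition \ref{prop:special}(2) shows that this is the reduction of a special lift. Later modifications do not change the restriction to $G_q$.

When all $X$ have been treated, $\rho'|_{G_v}$ is the reduction of a $\Gamma_j$-conjugate of $y_v$ for each $v\in T'$. In particular $\rho'$ is unramified on $T'\setminus T$. Since the $Y_v$ are stable under $\Gamma_1$, we have an approximate solution of level $j+1$.
\end{proof}

\subsection{Level Raising and the Dual Selmer Group}

Fix an approximate solution of level $N$. For $r\leq N$ let $M_r=\fg/\varpi^r$, with $G_T$ acting through $\rho$, and let $M_r^*=\Hom_\cO(M_r,E/\cO)(1)$. The group $G_K$ acts on $M_1^*$ by a non-trivial character, so $H^0(G_T,M_r^*)=0$ for all $r$.

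For $v\in T$ let $L_{v,r}\subset H^1(G_v,M_r)$ be the image of $Z_{y_v}$. Let $\Sel_r\subset H^1(G_T,M_r)$ be the Selmer group defined by the $L_{v,r}$. Let $\Sel_r^*\subset H^1(G_T,M_r^*)$ be the Selmer group defined by their annihilators. We write $\len$ for length over $\cO$, and by the \textit{order} of an element we mean the length of the module it generates.

\begin{lem}\label{lem:count}
Let $2\leq W\leq N$. If $\Sel_W^*$ has an element of order $W$, then so does $\Sel_W$.
\end{lem}

\begin{proof}
Let $C_r$ be the module of cocycles representing elements of $\Sel_r$. These are the cocycles whose restriction to $G_v$ lies in $Z_{y_v}/\varpi^r$ for all $v\in T$. Since $Z_{y_v}/\varpi^r$ is free of rank $d_v$ and contains the coboundaries,
$$\len L_{v,r}-\len H^0(G_v,M_r)=r\left(d_v-(n^2-1)\right).$$
Similarly $\len C_r=\len\Sel_r+r(n^2-1)-\len H^0(G_T,M_r)$. At an infinite place $H^1$ vanishes and $H^0$ has length $rh_v$. The Greenberg--Wiles formula (\cite{NSW}, 8.7.9) therefore reads
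\begin{equation}\label{eq:GW}
\len C_r-\len\Sel_r^*=r(d+n^2-1).
\end{equation}

Multiplication by $\varpi$ identifies $C_{W-1}$ with $C_W[\varpi^{W-1}]$, because the modules $Z_{y_v}/\varpi^W$ are free. Since $H^0(G_T,M_r^*)=0$ for all $r$, the inclusion $M^*_{W-1}\subset M_W^*$ identifies $H^1(G_T,M^*_{W-1})$ with $H^1(G_T,M_W^*)[\varpi^{W-1}]$. This inclusion is dual to reduction, which maps $L_{v,W}$ onto $L_{v,W-1}$. So it identifies $\Sel_{W-1}^*$ with $\Sel_W^*[\varpi^{W-1}]$. Subtracting \eqref{eq:GW} for $W-1$ from \eqref{eq:GW} for $W$, we find
$$\dim_\F\varpi^{W-1}C_W=d+n^2-1+\dim_\F\varpi^{W-1}\Sel_W^*\ \geq\ n^2.$$
The module of coboundaries is generated by $n^2-1$ elements, so its $\varpi$-torsion has dimension at most $n^2-1$. It cannot contain $\varpi^{W-1}C_W$.
\end{proof}

\begin{prop}\label{prop:kill}
There is an integer $W\geq2$, depending only on $\cO$, $n$ and $b$, with the following property. Given any approximate solution of level $N\geq\max(W,b)$, one can enlarge $Q$, without changing $\rho$, so that $\varpi^{W-1}\Sel_W^*=0$.
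\end{prop}

\begin{proof}
We first fix the constants. Let $\Lambda$ be either $\fg$ or its dual. By Lazard (\cite{Laz}, Chapter V) the groups $H^i(\Gamma_b,\Lambda)$ are finitely generated, and after inverting $p$ they embed in the corresponding Lie algebra cohomology. Since $\fsl_n(E)$ is semisimple over $\Q_p$, the group $H^1(\Gamma_b,\Lambda)$ is finite. Also $H^0(\Gamma_b,\Lambda)=0$. So there is $c_1$ such that $\varpi^{c_1}$ kills $H^0(\Gamma_b,\Lambda/\varpi^r)$ and $H^1(\Gamma_b,\Lambda/\varpi^r)$ for all $r$. By Burnside's theorem there is $c_2$ such that the $\cO$-span of $\Gamma_b$ in $\mathrm{End}_\cO(\Lambda)$ contains $\varpi^{c_2}\mathrm{End}_\cO(\Lambda)$. Put
$$c_3=2c_1+c_2,\qquad W=2c_3+2.$$

Suppose that $\phi\in\Sel_W^*$ has order $W$. We shall find one auxiliary prime whose addition strictly decreases $\len\Sel_W^*$. This can only happen finitely often, so the proposition will follow. By Lemma \ref{lem:count} there is $h\in\Sel_W$ of order $W$. Fix cocycles representing $h$ and $\phi$.

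Let $G'\subset G_F$ be the kernel of $(\rho,\epsilon,\psi)$. By Lemma \ref{lem:large}(1), the quotient $G_F/G'$ contains $\Gamma_b/\Gamma_N$ as a normal subgroup on which $\epsilon$ is trivial. By inflation-restriction, $\varpi^{2c_1}$ kills $H^1(G_F/G',M_W)$ and $H^1(G_F/G',M_W^*)$. Hence the homomorphism $h|_{G'}$ takes a value of order at least $W-2c_1$. The $\cO$-span of $h(G')$ is stable under $\Gamma_b$, so it contains $\varpi^{c_3}M_W$. In the same way the $\cO$-span of $\phi(G')$ contains $\varpi^{c_3}M_W^*$.

Define $\alpha(A)=A_{11}-A_{22}$ on $M_W$, and let $\beta$ be evaluation at $E_{12}$ on $M_W^*$. Each maps onto a free $\cO_W$-module of rank one. Take $\sigma$ as in Lemma \ref{lem:large}(2), with $g=1$. For $\eta\in G'$ we have $h(\eta\sigma)=h(\eta)+h(\sigma)$. So the set of $\eta$ for which $\alpha(h(\eta\sigma))$ has order less than $W-c_3$ is either empty or a coset of a subgroup of index at least $p$. The same holds for $\beta(\phi(\eta\sigma))$. As $p\geq3$, some $\eta$ lies in neither set.

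By Chebotarev's theorem there is a prime $q\notin T$ with $\sigma_q$ as close as we like to $\eta\sigma$. Then $\alpha(h(\sigma_q))$ and $\beta(\phi(\sigma_q))$ both have order at least $W-c_3$. By Proposition \ref{prop:special}(2), $q$ is an auxiliary prime and $\rho|_{G_q}$ is the reduction of a point $y_q\in Y_q$ with $g=1$ and $x=0$.

For a submodule $L\subset H^1(G_q,M_W)$, let $s(L)$ and $s^*(L)$ be the lengths of the Selmer and dual Selmer groups with the old conditions at $T$ and the condition $L$ at $q$. The old groups correspond to the unramified submodule $L^{ur}$, and the new ones to $L_{q,W}$. Let $L^-$ be the kernel of the surjection $L^{ur}\rightarrow\cO_W$ given by $z\mapsto\alpha(z(\sigma_q))$. The class $h$ shows that $s(L^{ur})-s(L^-)\geq W-c_3$. By the Greenberg--Wiles formula,
$$s^*(L^-)=s^*(L^{ur})+W-\left(s(L^{ur})-s(L^-)\right)\leq s^*(L^{ur})+c_3.$$

By Proposition \ref{prop:special}(3), $L_{q,W}$ is generated by $L^-$ and the class $z_0$ with $z_0(\sigma_q)=0$ and $z_0(\iota_q)=E_{12}$. As a $G_q$-module $\cO_WE_{12}\cong\cO_W(1)$, and $z_0$ generates $H^1(G_q,\cO_W(1))$ modulo unramified classes. Since $\phi$ is unramified at $q$, local class field theory shows that the pairing of $z_0$ with $\phi$ is a unit multiple of $\beta(\phi(\sigma_q))$. The class $\phi$ lies in the dual Selmer group for $L^-$, so
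$$s^*(L_{q,W})\leq s^*(L^-)-(W-c_3)\leq s^*(L^{ur})+2c_3-W<s^*(L^{ur}).$$
\end{proof}

\subsection{Passage to the Limit}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $W$ be as in Proposition \ref{prop:kill} and put $N=2W+b+c$. By Propositions \ref{prop:approx} and \ref{prop:kill} there is an approximate solution $\rho_N$ of level $N$ with $\varpi^{W-1}\Sel_W^*=0$. The set $T$ is now fixed. For $m\geq N$ we shall construct approximate solutions $\rho_m$ of level $m$, all with this $T$, such that
$$\rho_{m+1}\equiv\rho_m\pmod{\varpi^{m-W+1}}.$$

Suppose that $\rho_m$ has been constructed, with local points $y_v$. It agrees with $\rho_N$ modulo $\varpi^{N-W+1}$, and $N-W+1\geq W+c$. By Lemma \ref{lem:taylor}(2) it has the same $M_W$, $L_{v,W}$ and $\Sel_W^*$ as $\rho_N$.

Let $H^2_c$ be the second cohomology of the mapping fibre of the restriction map on cochains
$$C^\bullet(G_T,M_W)\rightarrow\bigoplus_{v\in T}C^\bullet(G_v,M_W).$$
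Since $p$ is odd, Poitou--Tate duality (\cite{Nek}, \S5.4) identifies $H^2_c$ with the dual of $H^1(G_T,M_W^*)$. The natural map $\bigoplus_vH^1(G_v,M_W)\rightarrow H^2_c$ is, up to sign, the transpose of localisation. Thus the cokernel of $\bigoplus_vL_{v,W}\rightarrow H^2_c$ is dual to $\Sel_W^*$, and is killed by $\varpi^{W-1}$.

Choose a continuous map of sets $\tilde\rho:G_T\rightarrow GL_n(\cO_{m+W})$ with determinant $\psi$ which lifts $\rho_m$. Define $M_W$-valued cochains $u$ and $u_v$ by
$$\tilde\rho(g)\tilde\rho(g')\tilde\rho(gg')^{-1}=1+\varpi^mu(g,g'),\qquad\tilde\rho(g)y_v(g)^{-1}=1+\varpi^mu_v(g).$$
Then $du=0$ and $du_v=u|_{G_v}$, so $(u,(u_v))$ defines a class in $H^2_c$. Its product with $\varpi^{W-1}$ comes from $\bigoplus_vL_{v,W}$. As $Z_{y_v}/\varpi^W$ contains the coboundaries, there are $f\in C^1(G_T,M_W)$ and $z_v\in Z_{y_v}$ with
$$\varpi^{W-1}u=df,\qquad\varpi^{W-1}u_v=f|_{G_v}+z_v$$
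as $M_W$-valued cochains.

Put $a=m-W+1$, so that $a\geq W+c$ and $a+W=m+1$. Define $\rho_{m+1}=(1-\varpi^af)\tilde\rho$ modulo $\varpi^{m+1}$. It has determinant $\psi$, and the first equation says that it is a homomorphism. The second says that $\rho_{m+1}|_{G_v}\equiv(1+\varpi^az_v)y_v$. By Lemma \ref{lem:taylor}(1) this is the reduction of a point of $Y_v$. This completes the induction.

The $\rho_m$ converge to a lift $\rho:G_T\rightarrow GL_n(\cO)$. Each $Y_v$ is compact, so $\rho|_{G_v}\in Y_v$. By Lemma \ref{lem:large}(1), applied for every $j$, the image of $\rho$ contains $\Gamma_b$.
\end{proof}

\section{Prescribing Weights and Signatures}

We return to the notation of the introduction. Assume that $\zeta_p\notin F$, and fix an admissible weight $(k_\tau)$ and signatures $(a_v,b_v)$.

\begin{proof}[Proof of Theorem B]
Let $\psi_0$ be a character of $G_F$ whose $\tau$-weight is the sum of the elements of $k_\tau$. After dividing by a Teichm\"uller lift we may assume that it has trivial reduction. Like every continuous $p$-adic character of $G_F$, it is finitely ramified.

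Choose a prime $\mathfrak{l}$ of $F$ which does not split completely in $F(\zeta_p)$. By weak approximation there are characters $\eta_1,\ldots,\eta_n:G_F\rightarrow\{\pm1\}$ which are trivial at $\mathfrak{l}$ and at all places above $p$, and such that $\eta_i$ is odd at a real place $v$ exactly when $i\leq b_v$. Let $K$ be the field they cut out. Its degree over $F$ is a power of $2$. It does not contain $\zeta_p$, because $\mathfrak{l}$ splits completely in it. Put
$$\bar\rho=\bar\eta_1\oplus\cdots\oplus\bar\eta_n,\qquad\psi=\psi_0\eta_1\cdots\eta_n.$$
Since $p$ is odd, every lift of $\bar\rho$ has signature $(a_v,b_v)$ at $v$. We have $h_v=n^2-1-2a_vb_v$ at a real place and $h_v=n^2-1$ at a complex place.

Let $S$ consist of the places above $p$ and the finite places at which $K$ or $\psi$ ramifies. At $v\in S$ not above $p$ we have the lift $\psi_0\eta_1\oplus\eta_2\oplus\cdots\oplus\eta_n$, so Proposition \ref{prop:away} gives a local condition with $d_v\geq n^2-1$. At $v\mid p$ we use Proposition \ref{prop:atp}(3) if $v\in\Sigma$, and Proposition \ref{prop:atp}(2) otherwise. We take $E$ large enough for all these places at once. Then
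$$d\ \geq\ \sum_\tau e_\tau+\sum_{v\text{ real}}2a_vb_v-(r_1+r_2)(n^2-1),$$
which is non-negative by $(\star)$. Theorem \ref{thm:lift} now produces the required representation.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have already noted that admissibility is necessary. Suppose that the weight is admissible and regular, and take $\Sigma$ empty. Then $e_\tau=n^2-n$, and $(\star)$ becomes
$$\sum_{v\text{ real}}\left(2a_vb_v-(n-1)\right)+r_2(n-1)^2\ \geq\ 0.$$
If $a_vb_v\neq0$ then $a_vb_v\geq n-1$, so this inequality holds. A representation whose image contains an open subgroup of $SL_n(\cO)$ is irreducible. Thus Theorem B gives $(2)$.

For $(1)$, repeat the proof of Theorem B using Proposition \ref{prop:atp}(1) at every place above $p$. Whatever the multiplicities, the condition $d\geq0$ then follows from the inequality just verified.

For $(3)$, choose signatures with $|a_v-b_v|\leq1$, and let $\Sigma$ be the set of places above $p$ other than $v_0$. The left side of $(\star)$ minus the right side is
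$$[F_{v_0}:\Q_p]\frac{n(n-1)}2-r_1\Big\lfloor\frac{n-1}2\Big\rfloor-r_2(n-1)\ \geq\ \frac{n-1}2\left(n-[F:\Q]\right)\ \geq\ 0,$$
so Theorem B applies.
\end{proof}

We end with the smallest examples. They are the Hodge--Tate counterparts of the three situations considered in \cite{Cal}.

\begin{cor}
Let $p$ be odd. In each of the following cases there is a finitely ramified Hodge--Tate representation of $G_F$ whose image contains an open subgroup of $SL_n(\cO)$.
\begin{enumerate}
\item $F=\Q$ and $n=3$. The weights are any three integers which are not all equal, for instance $\{0,1,3\}$ or $\{0,0,1\}$.
\item $F$ is imaginary quadratic, $p$ splits in $F$, and $n=2$. The weights are $\{0,m\}$ and $\{0,m'\}$ for arbitrary positive integers $m$ and $m'$. The representation is potentially crystalline at one of the two places above $p$.
\item $F\neq\Q$ is totally real, $p$ splits completely in $F$, and $n=2$. All the weights are $\{0,1\}$. The representation is even at one real place, and is potentially crystalline at all but at most two of the places above $p$.
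\end{enumerate}
\end{cor}

\begin{proof}
In $(1)$ and $(3)$ the weight is admissible because its sums are independent of $\tau$. In $(2)$ it is admissible because every pair of integers is the infinity type of an algebraic Hecke character of an imaginary quadratic field. In each case $\zeta_p\notin F$. It remains to check $(\star)$.

In $(1)$ take signature $(2,1)$. Then $e_\tau\geq4$ and $2a_vb_v=4$, while the right side is $8$. In $(2)$ the left side is $1+2$ and the right side is $3$. In $(3)$ put $f=[F:\Q]$, and take signature $(1,1)$ at the remaining real places. The left side is $(f-2)+4+2(f-1)=3f$, which equals the right side.
\end{proof}

\end{document}
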